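\documentclass[11pt, a4paper]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amssymb,amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[On the quasi-split property of generators]{A short proof of the quasi-split
property for generators of $q$-deformed Araki-Woods von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the theorem of Bikram and Mukherjee that a generator
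subalgebra of a $q$-deformed Araki-Woods von Neumann algebra is quasi-split exactly when
its vector is not fixed by the orthogonal representation, including the nuclearity,
type III and split assertions.
\end{abstract}

\maketitle

\section{Introduction}

Hiai's $q$-deformed Araki-Woods von Neumann algebras \cite{Hiai} generalize both the
$q$-Gaussian algebras of Bo\.zejko and Speicher \cite{BS} and the free Araki-Woods
factors of Shlyakhtenko \cite{Sh}. Such an algebra $M_q$ is determined by a number
$-1<q<1$ and an orthogonal representation $(U_t)$ of $\R$ on a real Hilbert space
$\CH_\R$. Each unit vector $\xi\in\CH_\R$ gives a self-adjoint generator $s_q(\xi)$, and
with it a diffuse abelian subalgebra $M_\xi$.

Bikram and Mukherjee found that the position of $M_\xi$ depends sharply on whether
$(U_t)$ fixes $\xi$. If it does, $M_\xi$ is a MASA \cite{BM17}. If it does not, then
$M_\xi\subseteq M_q$ satisfies modular nuclearity and is quasi-split, and each of these
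properties characterizes the non-fixed vectors. In that case the relative commutant is of
type III when $M_q$ is, and the inclusion is split when $M_q$ is a type III factor
\cite[Thm. 4.6]{BM22}. Related results have since been obtained for mixed $q$-deformations
\cite{BKM23}, twisted Araki-Woods algebras \cite{CL23} and compact quantum groups
\cite{KW22}.

In this paper we reprove all of \cite[Thm. 4.6]{BM22}. About $M_q$ we use only the formula
for its modular group and the absolute continuity of the law of $s_q(\xi)$. Everything
else that we quote is textbook material. From \cite{BM22} we keep the expansion in the
tensor powers of $\xi$, which leads to a geometric series with ratio
$\norm{\Delta^{1/4}\xi}$, where $\Delta$ is the modular operator of the vacuum. The three
remaining parts of the original argument are replaced.

The first is the inequality $\norm{\Delta^{1/4}\xi}<1$. In \cite{BM22} it is obtained by
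decomposing $(U_t)$, computing with matrices on the almost periodic part and studying
spectral measures on the weakly mixing part. Here it is read off from the identity
\[
2-2\norm{\Delta^{1/4}\xi}^2=\norm{\xi-\Delta^{1/2}\xi}^2 .
\]
This is the equality case of a Cauchy-Schwarz estimate whose non-strict form was used for
class functions by Krajczok and Wasilewski \cite[\S2]{KW22}.

The second is the converse. In \cite{BM22} fixed vectors are excluded by means of three
theorems of \cite{BM17}, on maximal abelianness, factoriality and type. We need none of
them: it suffices to apply the Riemann-Lebesgue lemma to the unitaries $e^{iks_q(\xi)}$.
As a result, no assumption on $\dim\CH_\R$ or on $(U_t)$ is required.

The third is the passage to the quasi-split and split properties, which in \cite{BM22}
rests on the theory of extendable completely positive maps \cite{BDL90,F02} and on
\cite{DL83}. We construct one isometry and obtain all the structural assertions from it.
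The ideas of this step are classical. Writing the vacuum state as a series of product
functionals is due to Buchholz, D'Antoni and Longo \cite{BDL90} (see the short account in
\cite[Prop. 5.2]{BDL07}), and the way from a normal state to a type I factor goes back to
\cite{Bu74,DL83}. In our situation the functionals are explicit and normal from the
outset, and we give the whole argument.

Hiai's construction is recalled in \S\ref{construction}. The isometry and its consequences
occupy \S\ref{splitsection}. The identity above and the theorem are proved in
\S\ref{commutant}.

\section{Hiai's Construction and Basic Facts}\label{construction}

Hilbert spaces are separable, inner products are linear on the right, and subalgebras
contain the unit.

Fix $-1<q<1$ and a strongly continuous orthogonal representation $(U_t)$ of $\R$ on
$\CH_\R$. Write $U_t=A^{it}$ on the complexification of $\CH_\R$, and let $\CH$ be the
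completion of that complexification for the inner product
$\langle\alpha,\beta\rangle_U=\langle 2(1+A^{-1})^{-1}\alpha,\beta\rangle$. The space
$\CH_\R$ sits isometrically in $\CH$, and the $U_t$ extend to unitaries of $\CH$. The
$q$-Fock space $\CF_q$ is the completion of $\C\Omega\oplus\bigoplus_{n\geq1}\CH^{\otimes n}$
for the inner product
\begin{equation}\label{fock}
\langle \alpha_1\otimes\cdots\otimes\alpha_m,\ \beta_1\otimes\cdots\otimes\beta_n\rangle
=\delta_{m,n}\sum_{\pi\in S_n}q^{i(\pi)}\prod_{j=1}^n\langle\alpha_j,\beta_{\pi(j)}\rangle_U ,
\end{equation}
which is positive definite \cite{BS}. Here $i(\pi)$ counts inversions, and the unit vector
$\Omega$ is the empty tensor. For $\xi\in\CH_\R$, let $c_q(\xi)$ be the bounded operator of
tensoring on the left by $\xi$, and put $s_q(\xi)=c_q(\xi)+c_q(\xi)^*$. Then
\[
M_q=\{s_q(\xi):\xi\in\CH_\R\}'',\qquad M_\xi=\{s_q(\xi)\}'',\qquad
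\varphi=\langle\Omega,\,\cdot\ \Omega\rangle .
\]
We use two basic properties of this construction (see \cite[\S1]{Hiai} and
\cite[\S1]{BKS}).
\begin{itemize}
\item[(A)] The vector $\Omega$ is cyclic and separating for $M_q$. If $\Delta$ is its
modular operator, then $\Delta^{-it}$ acts on $\CH^{\otimes n}$ as $U_t^{\otimes n}$.
\item[(B)] For a unit vector $\xi\in\CH_\R$, the law $\nu_q$ of $s_q(\xi)$ in the state
$\varphi$ is absolutely continuous with respect to Lebesgue measure.
\end{itemize}

Let $\xi\in\CH_\R$ be a unit vector and put $e_n=\xi^{\otimes n}/\norm{\xi^{\otimes n}}$
for $n\geq0$. By Eq. \eqref{fock}, we have $s_q(\xi)\Omega=\xi$ and
\[
s_q(\xi)\xi^{\otimes n}=\xi^{\otimes(n+1)}+(1+q+\cdots+q^{n-1})\,\xi^{\otimes(n-1)},
\qquad n\geq1 .
\]
So the linear span of the $e_n$ consists of the vectors $P(s_q(\xi))\Omega$ with $P$ a
polynomial. Hence $(e_n)_{n\geq0}$ is an orthonormal basis of
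$L^2(M_\xi):=\overline{M_\xi\Omega}$, and it lies in $M_\xi\Omega$.

\section{Split Inclusions}\label{splitsection}

In this section, $M$ is any von Neumann algebra acting on a Hilbert space $L^2(M)$ with a
cyclic and separating unit vector $\Omega$, modular operator $\Delta$ and modular
conjugation $J$. Recall that $JMJ=M'$, that $J\Omega=\Omega$, and that
\begin{equation}\label{tomita}
\Delta^{1/2}x\Omega=Jx^*\Omega,\qquad x\in M .
\end{equation}
The map $\Phi_2:M\to L^2(M)$, $\Phi_2(x)=\Delta^{1/4}x\Omega$, is therefore a contraction,
since $\norm{\Phi_2(x)}^2=\langle x\Omega,Jx^*\Omega\rangle\leq\norm{x}^2$.

For a von Neumann subalgebra $B\subseteq M$, put $L^2(B)=\overline{B\Omega}$. We identify
$M^{op}$ with $M'$ through $x^{op}=Jx^*J$, and consider the $*$-homomorphism
\[
\eta_0:B\otimes_{alg}M'\to\mathbf{B}(L^2(M)),\qquad \eta_0(b\otimes y)=by .
\]

\begin{Definition}
We call $B\subseteq M$ \emph{quasi-split} if $\eta_0$ extends to a normal
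$*$-homomorphism from $B\vt M'$ onto $B\vee M'$, and \emph{split} if some type I factor
lies between $B$ and $M$. A map between Banach spaces is \emph{nuclear} if it has the form
$\sum_n f_n(\cdot)v_n$, with bounded functionals $f_n$ and vectors $v_n$ such that
$\sum_n\norm{f_n}\norm{v_n}<\infty$.
\end{Definition}

We need the following textbook facts about von Neumann algebras.
\begin{itemize}
\item[(T1)] If there is a separating vector, every normal state is a vector state
\cite[Thm. 7.2.3]{KR}.
\item[(T2)] The algebra $P\vt Q$ has commutant $P'\vt Q'$ and center
$\mathcal{Z}(P)\vt\mathcal{Z}(Q)$, and it is of type III if $Q$ is
\cite[\S IV.5 and Thm. V.2.30]{Ta}.
\item[(T3)] In a type III algebra on a separable Hilbert space, a projection with central
support $1$ is equivalent to $1$ \cite[Cor. 6.3.5]{KR}.
\end{itemize}

\begin{Proposition}\label{isometry}
Let $B\subseteq M$ be abelian. Suppose that $L^2(B)$ has an orthonormal basis $(e_n)$
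contained in $B\Omega$ with $\sum_n\norm{\Delta^{1/4}e_n}<\infty$. Then:
\begin{enumerate}
\item $B\subseteq M$ is quasi-split.
\item If $M$ is of type $\mathrm{III}$, then so is $B'\cap M$.
\item If $M$ is a type $\mathrm{III}$ factor, then $B\subseteq M$ is split and
$B'\cap M\cong B\vt M$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The algebra $B$ acts faithfully on $L^2(B)$, and it is maximal abelian there because it
has a cyclic vector. Let $N=B\vt M'$ act on $L^2(B)\otimes L^2(M)$. Then $N'=B\vt M$ by
(T2), and $\Omega\otimes\Omega$ is separating for $N$. Put $N_0=B\otimes_{alg}M'$.

Consider the normal functionals $\psi_n(b)=\langle\Omega,be_n\rangle$ on $B$ and
$\rho_n(y)=\langle e_n,y\Omega\rangle$ on $M'$. Clearly $\norm{\psi_n}\leq1$. For
$y=Jx^*J$ with $x\in M$, Eq. \eqref{tomita} gives
\[
\abs{\rho_n(y)}=\abs{\langle\Delta^{1/4}e_n,\Phi_2(x)\rangle}
\leq\norm{\Delta^{1/4}e_n}\,\norm{y}.
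\]
Thus $\omega=\sum_n\psi_n\otimes\rho_n$ converges absolutely in the predual $N_*$. Since
$b^*\Omega\in L^2(B)$,
\[
\omega(b\otimes y)=\sum_n\langle b^*\Omega,e_n\rangle\langle e_n,y\Omega\rangle
=\langle\Omega,by\Omega\rangle,\qquad b\in B,\ y\in M'.
\]
Hence $\omega(a^*a)=\norm{\eta_0(a)\Omega}^2$ for $a\in N_0$. By Kaplansky's density
theorem $\omega$ is a normal state of $N$, and by (T1) it is given by a vector $\zeta$.
Now $\norm{a\zeta}=\norm{\eta_0(a)\Omega}$ for $a\in N_0$, and $\eta_0(N_0)\Omega$ contains
the dense subspace $M'\Omega$. So $\eta_0(a)\Omega\mapsto a\zeta$ extends to an isometry
$V:L^2(M)\to L^2(B)\otimes L^2(M)$, and
\begin{equation}\label{intertwine}
Vby=(b\otimes y)V,\qquad b\in B,\ y\in M'.
\end{equation}
The range of $V$ is invariant under $N_0$, so $p=VV^*$ belongs to $N'$.

(1) Since $p\in N'$, the map $a\mapsto V^*aV$ is a normal $*$-homomorphism on $N$. It
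extends $\eta_0$ by Eq. \eqref{intertwine}, so its range $V^*NV$ is
$\eta_0(N_0)''=B\vee M'$.

(2) Taking commutants, $B'\cap M=V^*N'V\cong p(B\vt M)p$. By (T2), this is a nonzero
corner of a type III algebra, and so is of type III.

(3) By (T2), the center of $N'$ is $B\otimes1$. If $z\in B$ and $(z\otimes1)p=0$, then
$z=V^*(z\otimes1)V=0$. So $p$ has central support $1$, and (T3) gives $w\in N'$ with
$w^*w=p$ and $ww^*=1$. Then $W=wV$ is a unitary that satisfies Eq. \eqref{intertwine} in
place of $V$. The type I factor $W^*(\mathbf{B}(L^2(B))\otimes1)W$ therefore contains $B$
and commutes with $M'$, so it lies between $B$ and $M$. Finally,
$B'\cap M=W^*N'W\cong B\vt M$.
\end{proof}

\section{The relative commutant of $M_\xi$}\label{commutant}

We now take $M=M_q$ and $B=M_\xi$ for a unit vector $\xi\in\CH_\R$, with the basis $(e_n)$
of \S\ref{construction}. Only one computation is needed.

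\begin{Lemma}\label{gram}
Let $\mu=\norm{\Delta^{1/4}\xi}^2$. Then $\mu\leq1$, with equality if and only if $\xi$ is
fixed by $(U_t)$. Moreover,
\[
\langle\Delta^{1/4}e_m,\Delta^{1/4}e_n\rangle=\delta_{m,n}\,\mu^n,\qquad m,n\geq0 .
\]
\end{Lemma}

\begin{proof}
As $s_q(\xi)$ is self-adjoint, Eq. \eqref{tomita} shows that $\Delta^{1/2}\xi=J\xi$ is a
unit vector. Since $\mu=\langle\xi,\Delta^{1/2}\xi\rangle$, we get
\[
2-2\mu=\norm{\xi-\Delta^{1/2}\xi}^2 .
\]
So $\mu\leq1$, with equality exactly when $\Delta^{1/2}\xi=\xi$. By the spectral theorem
this means that $\Delta^{-it}\xi=\xi$ for all $t$, and $\Delta^{-it}\xi=U_t\xi$ by (A).

By (A) and Eq. \eqref{fock}, the identity
$\langle e_m,\Delta^ze_n\rangle=\delta_{m,n}\langle\xi,\Delta^z\xi\rangle^n$ holds for
$z\in i\R$. The vectors $\xi$ and $e_n$ lie in $M_q\Omega$, hence in the domain of
$\Delta^{1/2}$. So both sides are continuous on the strip
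$0\leq\operatorname{Re}z\leq\frac12$ and holomorphic inside it, and therefore agree on the
whole strip. Take $z=\frac12$.
\end{proof}

The following is \cite[Thm. 4.6]{BM22}, without the standing assumptions made there that
$\dim\CH_\R\geq2$ and that $(U_t)$ is nontrivial. Compactness, recorded there as a
consequence of (2), appears here as a fifth equivalent condition.

\begin{Theorem}\label{main}
For $\xi\in\CH_\R$ with $\norm{\xi}_U=1$, these conditions are equivalent.
\begin{enumerate}
\item $U_t\xi\neq\xi$ for some $t\in\R$.
\item $\Delta^{1/4}$ is defined on all of $L^2(M_\xi)$ and restricts to a Hilbert-Schmidt
operator $L^2(M_\xi)\to\CF_q$ of operator norm $1$.
\item $\Phi_2|_{M_\xi}:M_\xi\to\CF_q$ is nuclear.
\item The inclusion $M_\xi\subseteq M_q$ is quasi-split.
\item $\Phi_2|_{M_\xi}:M_\xi\to\CF_q$ is compact.
\end{enumerate}
Assume that they hold. If $M_q$ is of type $\mathrm{III}$, then so is $M_\xi'\cap M_q$. If
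$M_q$ is a type $\mathrm{III}$ factor, then moreover $M_\xi\subseteq M_q$ is split and
$M_\xi'\cap M_q\cong M_\xi\vt M_q$.
\end{Theorem}

\begin{proof}
Assume (1). By Lemma \ref{gram}, the vectors $\Delta^{1/4}e_n$, $n\geq0$, are orthogonal
with norms $\mu^{n/2}$, where $\mu<1$. In particular,
\begin{equation}\label{sum}
\sum_{n\geq0}\norm{\Delta^{1/4}e_n}=\frac{1}{1-\sqrt\mu}<\infty .
\end{equation}
So $T=\sum_n\langle e_n,\cdot\,\rangle\,\Delta^{1/4}e_n$ is a Hilbert-Schmidt operator
$L^2(M_\xi)\to\CF_q$, with $\norm{T}=\sup_n\mu^{n/2}=1$. The closed operator
$\Delta^{1/4}$ agrees with $T$ on the span of the $e_n$, and hence extends $T$. This
proves (2). It also gives
\[
\Phi_2(b)=\sum_{n\geq0}\langle e_n,b\Omega\rangle\,\Delta^{1/4}e_n,\qquad b\in M_\xi .
\]
The functionals $b\mapsto\langle e_n,b\Omega\rangle$ have norm at most $1$, so
Eq. \eqref{sum} proves (3). By Eq. \eqref{sum} again, Prop. \ref{isometry} applies, and
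yields (4) and the final assertions of the theorem.

Each of (2) and (3) implies (5), because Hilbert-Schmidt operators and nuclear maps are
compact and $b\mapsto b\Omega$ is bounded. It remains to show that (4) and (5) both fail
when $\xi$ is fixed.

In that case $\Delta^{it}e_n=e_n$ for all $t$ and $n$ by (A), so $\Delta$ acts as the
identity on $L^2(M_\xi)$. Put $u_k=e^{iks_q(\xi)}$ for $k\geq1$. Since $\varphi$ is
faithful, $M_\xi\cong L^\infty(\nu_q)$, so (B) and the Riemann-Lebesgue lemma give
$u_k\to0$ $\sigma$-weakly. The unit vectors $\Phi_2(u_k)=u_k\Omega$ thus tend weakly to
$0$. They have no norm convergent subsequence, and (5) fails.

The unitaries $u_k\otimes Ju_kJ\in M_\xi\vt M_q'$ also tend to $0$ $\sigma$-weakly, as one
sees by testing on elementary tensors. But $Ju_k\Omega=\Delta^{1/2}u_k^*\Omega=u_k^*\Omega$
by Eq. \eqref{tomita}, so
\[
\eta_0(u_k\otimes Ju_kJ)\Omega=u_ku_k^*\Omega=\Omega\qquad\text{for all }k .
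\]
Hence $\eta_0$ has no normal extension, and (4) fails.
\end{proof}

\begin{Remark}
After \cite{BM22} appeared, Kumar, Skalski and Wasilewski \cite{KSW23} proved that $M_q$
is a factor whenever $\dim\CH_\R\geq2$, and that it is of type III unless $(U_t)$ is
trivial. Their theorem was not used above. It shows that the type and factor hypotheses in
Thm. \ref{main} follow from condition (1). Thus $M_\xi\subseteq M_q$ is split, with
relative commutant isomorphic to $M_\xi\vt M_q$, for every non-fixed unit vector $\xi$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BKM23} P. Bikram, R. Kumar R and K. Mukherjee, \emph{Mixed $q$-deformed
Araki-Woods von Neumann algebras}, J. Noncommut. Geom. \textbf{17} (2023), 1231--1297.

\bibitem{BM17} P. Bikram and K. Mukherjee, \emph{Generator masas in $q$-deformed
Araki-Woods von Neumann algebras and factoriality}, J. Funct. Anal. \textbf{273} (2017),
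1443--1478.

\bibitem{BM22} P. Bikram and K. Mukherjee, \emph{On the commutants of generators of
$q$-deformed Araki-Woods von Neumann algebras}, Publ. Res. Inst. Math. Sci. \textbf{58}
(2022), 451--471. Our references are to the version arXiv:2004.10012.

\bibitem{BKS} M. Bo\.zejko, B. K\"ummerer and R. Speicher, \emph{$q$-Gaussian processes:
non-commutative and classical aspects}, Comm. Math. Phys. \textbf{185} (1997), 129--154.

\bibitem{BS} M. Bo\.zejko and R. Speicher, \emph{An example of a generalized Brownian
motion}, Comm. Math. Phys. \textbf{137} (1991), 519--531.

\bibitem{Bu74} D. Buchholz, \emph{Product states for local algebras}, Comm. Math. Phys.
\textbf{36} (1974), 287--304.

\bibitem{BDL90} D. Buchholz, C. D'Antoni and R. Longo, \emph{Nuclear maps and modular
structures. I. General properties}, J. Funct. Anal. \textbf{88} (1990), 233--250.

\bibitem{BDL07} D. Buchholz, C. D'Antoni and R. Longo, \emph{Nuclearity and thermal states
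in conformal field theory}, Comm. Math. Phys. \textbf{270} (2007), 267--293;
arXiv:math-ph/0603083.

\bibitem{CL23} R. Correa da Silva and G. Lechner, \emph{Modular structure and inclusions
of twisted Araki-Woods algebras}, arXiv:2212.02298.

\bibitem{DL83} C. D'Antoni and R. Longo, \emph{Interpolation by type I factors and the
flip automorphism}, J. Funct. Anal. \textbf{51} (1983), 361--371.

\bibitem{F02} F. Fidaleo, \emph{On the split property for inclusions of $W^*$-algebras},
Proc. Amer. Math. Soc. \textbf{130} (2002), 121--127.

\bibitem{Hiai} F. Hiai, \emph{$q$-deformed Araki-Woods algebras}, in: Operator Algebras
and Mathematical Physics (Constan\c{t}a, 2001), Theta, Bucharest, 2003, 169--202.

\bibitem{KR} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the Theory of
Operator Algebras}, Vol. II, Academic Press, 1986.

\bibitem{KW22} J. Krajczok and M. Wasilewski, \emph{On the von Neumann algebra of class
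functions on a compact quantum group}, arXiv:2103.06216.

\bibitem{KSW23} M. Kumar, A. Skalski and M. Wasilewski, \emph{Full solution of the
factoriality question for $q$-Araki-Woods von Neumann algebras via conjugate variables},
arXiv:2301.08619.

\bibitem{Sh} D. Shlyakhtenko, \emph{Free quasi-free states}, Pacific J. Math. \textbf{177}
(1997), 329--368.

\bibitem{Ta} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer, 1979.

\end{thebibliography}

\end{document}
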